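# A short proof of the double jump for two-type reducible branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameter space of the two-type reducible branching Brownian motion has three phases. Ma and Ren determined the limiting extremal process on the three curves separating them, and deduced that the logarithmic correction of the maximum jumps twice on entering the anomalous phase. We give a short proof of their three theorems, including the constants and the joint convergence with the maximum. Given the type 1 particles, the Laplace exponent of the extremal process is an additive functional of their tree, and we compute its limit directly. The localization of extremal particles in space-time windows, the spine decompositions and the local limit theorem for the critical Gibbs measure are no longer needed.

## 1. Introduction

The extremes of branching Brownian motion (BBM) are well understood. Bramson [9] located the maximum, and Lalley and Sellke [11] expressed its limit law through the derivative martingale. The extremal process was found by Aïdékon, Berestycki, Brunet and Shi [1] and by Arguin, Bovier and Kistler [3].

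With several types, a new effect appears. Biggins [6] showed that a reducible population can spread faster than any of its types would alone. For a BBM with two types, Belloum and Mallein [4] obtained the extremal process in the interior of each phase. Ma and Ren [12] settled the curves between the phases, and later allowed the parameters to depend on the time horizon [13].

On the boundary of the anomalous phase, the proof in [12] first confines the time, and on one curve also the place, at which an extremal lineage changes type. On the latter curve it then needs a local limit theorem for the critical Gibbs measure in windows of width $t^{1/4}$ [12, Proposition 2.6]. That theorem is proved with a Bessel spine and a truncated second moment, and it is the longest part of the paper.

This note gives a simpler proof of the main theorems of [12]. The main point is to integrate over the time of the type change before taking moments. The integral smooths out the narrow window, so an ordinary second moment with one straight barrier suffices. On the other two curves we use, respectively, a dominated convergence argument and a tightness argument. No result of [12] or [13] is used.

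### 1.1. Standard branching Brownian motion

Let $(\mathsf X_u(t),u\in\mathsf N_t)$, under $\mathsf P$, be a binary BBM with unit branching rate and variance, and let $\mathsf M_t$ be its maximum. Put $m_t=\sqrt2t-\frac3{2\sqrt2}\log t$ and

$$\mathsf W_t(\lambda)=\sum_{u\in\mathsf N_t}e^{\lambda\mathsf X_u(t)-(1+\lambda^2/2)t},\qquad \mathsf Z_t=\sum_{u\in\mathsf N_t}(\sqrt2t-\mathsf X_u(t))e^{\sqrt2\mathsf X_u(t)-2t}.$$

These martingales converge almost surely. Their limits satisfy $\mathsf W_\infty(\lambda)>0$ for $|\lambda|<\sqrt2$, $\mathsf W_\infty(\sqrt2)=0$ and $0<\mathsf Z_\infty<\infty$ [10, 11].

We write $\mathrm{DPPP}(\nu,\mathfrak D)$ for a Poisson process with random intensity $\nu$ in which each atom is replaced by an independent cluster of law $\mathfrak D$, shifted to that atom. By [1, 3], there is $C_\star>0$ such that

$$\sum_{u\in\mathsf N_t}\delta_{\mathsf X_u(t)-m_t}\longrightarrow\mathrm{DPPP}\big(\sqrt2C_\star\mathsf Z_\infty e^{-\sqrt2x}dx,\ \mathfrak D^{\sqrt2}\big)\tag{1.1}$$

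in law for the vague topology. For $\rho\ge\sqrt2$, the law $\mathfrak D^\rho$ is the limit law of $\sum_u\delta_{\mathsf X_u(t)-\mathsf M_t}$ given $\mathsf M_t\ge\rho t$ [3, 8]. For $\rho>\sqrt2$ we also need the large deviation constant (see [5])

$$C(\rho)=\lim_{t\to\infty}\rho\sqrt{2\pi t}\,e^{(\rho^2/2-1)t}\,\mathsf P(\mathsf M_t\ge\rho t)\in(0,\infty).$$

### 1.2. Two-type reducible branching Brownian motion

Under $\mathbb P$, the type 1 particles form a BBM started at the origin, with branching rate $\beta$ and variance $\sigma^2$. Each of them also emits type 2 particles at rate $\alpha>0$. Each emitted particle starts an independent standard BBM of type 2 particles.

Let $N_t^i$ be the set of type $i$ particles at time $t$, let $N_t=N_t^1\cup N_t^2$, and let $X_u(t)$ be the position of $u$. Put

$$v=\sqrt{2\beta\sigma^2},\qquad\theta=\sqrt{2\beta/\sigma^2},\qquad Y_u(t)=vt-X_u(t).$$

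The type 1 martingales are

$$W^{(1)}_t(\lambda)=\sum_{u\in N^1_t}e^{\lambda X_u(t)-(\beta+\lambda^2\sigma^2/2)t},\qquad Z^{(1)}_t=\sum_{u\in N_t^1}Y_u(t)e^{-\theta Y_u(t)}.$$

By scaling they converge almost surely, and

$$W_t^{(1)}(\theta)=\sum_{u\in N^1_t}e^{-\theta Y_u(t)}\to0,\qquad\text{hence}\qquad\min_{u\in N_t^1}Y_u(t)\to\infty\quad\text{a.s.}\tag{1.2}$$

Let $\mathcal B$ be the set of emitted particles, and let $T_u$ be the birth time of $u\in\mathcal B$. Summing over the descendants $u'$ of $u$ alive at time $t$, define

$$Z^{(u)}_\infty=\lim_{t\to\infty}\sum_{u'}(\sqrt2t-X_{u'}(t))e^{\sqrt2X_{u'}(t)-2t},\qquad\bar Z_L=\sum_{u\in\mathcal B,\ T_u\le L}Z^{(u)}_\infty\quad(0\le L\le\infty).$$

Given the birth times and places, the $Z_\infty^{(u)}$ are independent. Since $\mathsf W_\infty(\sqrt2)=0$, each has the conditional law of $e^{\sqrt2X_u(T_u)-2T_u}\mathsf Z_\infty$.

The phases found in [4] are $\mathscr C_I$ (type 1 dominates), $\mathscr C_{II}$ (type 2 dominates) and $\mathscr C_{III}$ (anomalous spreading). They meet at $(\beta,\sigma^2)=(1,1)$ and are separated by the curves

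$$\mathscr B_{II,III}=\{\beta+\sigma^2=2,\ \beta>1\},\quad\mathscr B_{I,III}=\{\beta^{-1}+\sigma^{-2}=2,\ \beta>1\},\quad\mathscr B_{I,II}=\{\beta\sigma^2=1,\ \beta<1\}.$$

### 1.3. Main results

The following three theorems are due to Ma and Ren [12]. The symbol $\Rightarrow$ means convergence in law for the vague topology, jointly with the position of the largest atom. Each statement also holds with $N_t^2$ in place of $N_t$.

**Theorem 1.1** (Boundary between $\mathscr C_{II}$ and $\mathscr C_{III}$). *Let $(\beta,\sigma^2)\in\mathscr B_{II,III}$ and $m_t^{2,3}=\sqrt2t-\frac1{2\sqrt2}\log t$. Then*

$$\sum_{u\in N_t}\delta_{X_u(t)-m_t^{2,3}}\Rightarrow\mathrm{DPPP}\big(\sqrt2C_{2,3}W_\infty^{(1)}(\sqrt2)e^{-\sqrt2x}dx,\ \mathfrak D^{\sqrt2}\big),\qquad C_{2,3}=\frac{\alpha C_\star}{\sqrt2(1-\sigma^2)}.$$

**Theorem 1.2** (Boundary between $\mathscr C_I$ and $\mathscr C_{III}$). *Let $(\beta,\sigma^2)\in\mathscr B_{I,III}$ and $m_t^{1,3}=vt-\frac1{2\theta}\log t$. Then*

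$$\sum_{u\in N_t}\delta_{X_u(t)-m_t^{1,3}}\Rightarrow\mathrm{DPPP}\big(\theta C_{1,3}Z_\infty^{(1)}e^{-\theta x}dx,\ \mathfrak D^{\theta}\big),\qquad C_{1,3}=\frac{\alpha\sigma C(\theta)}{\sqrt{2\pi}\,\beta(1-\sigma^2)}.$$

**Theorem 1.3** (Boundary between $\mathscr C_I$ and $\mathscr C_{II}$). *Let $(\beta,\sigma^2)\in\mathscr B_{I,II}$. Then $0<\bar Z_\infty<\infty$ almost surely, and*

$$\sum_{u\in N_t}\delta_{X_u(t)-m_t}\Rightarrow\mathrm{DPPP}\big(\sqrt2C_\star\bar Z_\infty e^{-\sqrt2x}dx,\ \mathfrak D^{\sqrt2}\big).$$

**Remark 1.4.** The constant printed in [12, Theorem 1.2] is $2C_{1,3}$. The Laplace functional in the last display of its proof agrees with (4.3) below, so the extra factor arises only in the final simplification there.

**Remark 1.5.** Several ingredients come from earlier work.

- The Poisson formula (2.9) is from [4]. It is also the starting point of [12], where the time scale $\sqrt t$ was identified.
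- Imposing a barrier from a large fixed time onward, and conditioning at that time, is a known device. See Maillard and Zeitouni [14, Appendix B] and Boutaud and Maillard [7].
- The comparison with the Dirichlet heat equation in Lemma 2.2 goes back to Bramson [9]; see also [15]. The limits in that lemma are known in substance from [3], and we include a short derivation.
- Section 5 keeps the outline of [4, Section 5] and [12, Section 5], but replaces their estimates.

**Notation convention.** We fix a bounded continuous function $\varphi\ge0$ that vanishes on $(-\infty,-A]$, where $A>0$. We write $f\lesssim g$ when $f\le Kg$ for a constant $K$ depending only on $\varphi$, on the parameters $\alpha,\beta,\sigma,\rho$, and on any subscript of $\lesssim$. Put $h(a)=ae^{-a^2/2}$, so that $\int_0^\infty h=1$.

For a point measure $D$ on $(-\infty,0]$, let

$$\Psi_\rho(D)=\int_{\mathbb R}e^{-\rho z}\big(1-e^{-\langle D,\varphi(\cdot+z)\rangle}\big)dz\le e^{\rho A}/\rho.$$

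Let $\psi_\rho$ be the mean of $\Psi_\rho$ under $\mathfrak D^\rho$, and let $\gamma=\sqrt2C_\star\psi_{\sqrt2}$. The Laplace functional of $\mathrm{DPPP}(\Xi e^{-\rho x}dx,\mathfrak D^\rho)$ at $\varphi$ is then $\mathbb E[e^{-\psi_\rho\Xi}]$.

### 1.4. Heuristics

This subsection is not used in the proofs. On the boundary of $\mathscr C_{III}$ there is an exponential tilt, $\rho=\sqrt2$ or $\rho=\theta$, under which the two types grow at the same rate. Their tilted velocities differ by $c=\rho(1-\sigma^2)$. Integrating over the time of the type change therefore amounts to integrating over space, with Jacobian $1/c$.

Without a logarithmic shift, the Laplace exponent should thus be about

$$\frac\alpha c\times(\text{additive martingale of type 1})\times(\text{total mass of the tilted type 2 profile}).$$

Inside $\mathscr C_{III}$ both factors have positive limits. On $\mathscr B_{II,III}$ the second is of order $t^{-1/2}$, and on $\mathscr B_{I,III}$ the first is. In either case the shift $-\frac1{2\rho}\log t$ compensates.

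## 2. Preliminary results

### 2.1. Brownian motion estimates

Under $\mathbf P_y$, let $B$ and $S$ be Brownian motions started at $y$, with variances $1$ and $\sigma^2$. We omit the subscript when $y=0$, and write $\tau$ for the hitting time of $0$ by the process under consideration.

Let $p_s$ be the centred Gaussian density of variance $s$. The transition density of $B$ killed at $0$ is

$$q_s(y,x)=p_s(x-y)-p_s(x+y)=p_s(x-y)(1-e^{-2xy/s}),\qquad x,y>0.$$

We set $q_s(y,x)=0$ for $x\le0$. The second expression gives the first bound below. The second bound follows from $q_s(y,x)\le2y\sup_{\xi\ge|x-y|}|p_s'(\xi)|$. Thus, for $x,y>0$,

$$q_s(y,x)\lesssim\frac{xy}{s^{3/2}},\qquad q_s(y,x)\lesssim\frac ys\,e^{-|x-y|/\sqrt s}.\tag{2.1}$$

For fixed $y>0$, as $s\to\infty$ and $x/\sqrt s\to a>0$,

$$s\,q_s(y,x)=s\,q_s(x,y)\longrightarrow\sqrt{2/\pi}\;y\,h(a).\tag{2.2}$$

From (2.1) and the Green function $\int_0^\infty q_s(y,x)ds=2(x\wedge y)$ we get, for $a,y>0$,

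$$\mathbf E_y[e^{-aS_s};\tau>s]\lesssim_a y\,s^{-3/2},\qquad\int_0^\infty\mathbf E_y[e^{-aS_s};\tau>s]\,ds\lesssim_a1.\tag{2.3}$$

Finally, the density $y(2\pi s^3)^{-1/2}e^{-y^2/2s}$ of the hitting time of $0$ by $B$ is $\lesssim y^{-2}$, uniformly in $s$.

### 2.2. Branching Brownian motion estimates

Define

$$U(r,x)=1-\mathsf E\Big[e^{-\sum_{u\in\mathsf N_r}\varphi(\mathsf X_u(r)-x)}\Big],\qquad w_\rho(r,z)=e^{\rho z+(\rho^2/2-1)r}\,U(r,\rho r+z).$$

Then $U(r,x)\le\mathsf P(\mathsf M_r\ge x-A)$. By McKean's representation, $\partial_rU=\frac12\partial_x^2U+U-U^2$ with $U(0,x)=1-e^{-\varphi(-x)}$.

Besides Section 1.1, we quote three facts about single-type BBM. The last two identify the constants and the decorations.

**(F1)** For $r\ge0$ and $x\in\mathbb R$,

$$\mathsf P\Big(\mathsf M_r\ge\sqrt2r-\tfrac3{2\sqrt2}\log(1+r)+x\Big)\lesssim(1+x^+)e^{-\sqrt2x}.$$

For large $r$ and $x$ this is contained in [2, Corollary 10]. The other cases follow from the first moment bound $\mathsf P(\mathsf M_r\ge\sqrt2r+x)\le1\wedge e^{-\sqrt2x}$.

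**(F2)** If $\varphi$ has compact support, the constant $\gamma$ in the Laplace functional $\mathsf E[e^{-\gamma\mathsf Z_\infty}]$ of the limit in (1.1) is

$$\gamma=\lim_{L\to\infty}\gamma_L,\qquad\gamma_L=\sqrt{2/\pi}\int_0^\infty x\,w_{\sqrt2}(L,x)\,dx.$$

See [3] (Proposition 2.3 in the arXiv version).

**(F3)** Let $\rho>\sqrt2$. There are random point measures $D_r$, increasing to a limit $D_\infty$ as $r\to\infty$, such that for every measurable $F\ge0$,

$$\mathsf E\Big[e^{\rho\mathsf M_r-(1+\rho^2/2)r}F\Big(\sum_{u\in\mathsf N_r}\delta_{\mathsf X_u(r)-\mathsf M_r}\Big)\Big]=\mathsf E\big[F(D_r);\,D_r((0,\infty))=0\big].$$

The event $\{D_\infty((0,\infty))=0\}$ has probability $C(\rho)$, and conditionally on it $D_\infty$ has law $\mathfrak D^\rho$. This is [5, Theorem 1.1 and Lemma 2.1], where the speed is written $\sqrt2\varrho$ and the constant is divided by $\sqrt{4\pi}$.

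**Lemma 2.1.** *For $\rho\ge\sqrt2$, $r\ge0$ and $z\in\mathbb R$,*

$$w_\rho(r,z)\lesssim(1+r)^{-1/2}e^{-|z|/\sqrt{1+r}}.\tag{2.4}$$

*If $\rho>\sqrt2$, then $\int_{\mathbb R}w_\rho(r,z)\,dz\to C(\rho)\psi_\rho$ as $r\to\infty$.*

*Proof.* The bound $U(r,x)\le e^r\mathbf P(B_r\ge x-A)$ and Girsanov's theorem give

$$w_\rho(r,z)\le\mathbf E[e^{-\rho(B_r-z)};\,B_r-z\ge-A]\lesssim\mathbf E[e^{-\rho|B_r-z|}].$$

For $r\le1$ this is $\lesssim e^{-|z|}$. For $r>1$, use $p_r(z+x)\lesssim(1+r)^{-1/2}e^{-|z|/\sqrt{1+r}}e^{|x|}$ and integrate against $e^{-\rho|x|}dx$. This proves (2.4).

Next, substitute $\rho r+z=\mathsf M_r-z'$ under the expectation defining $U$, and apply (F3):

$$\int w_\rho(r,z)\,dz=\mathsf E\Big[e^{\rho\mathsf M_r-(1+\rho^2/2)r}\Psi_\rho\Big(\sum_u\delta_{\mathsf X_u(r)-\mathsf M_r}\Big)\Big]=\mathsf E\big[\Psi_\rho(D_r);\,D_r((0,\infty))=0\big].$$

Since $D_r\uparrow D_\infty$, bounded convergence gives the limit $C(\rho)\psi_\rho$. ∎

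**Lemma 2.2.** *Let $w=w_{\sqrt2}$.*

*(i) For $r\ge0$ and $z\in\mathbb R$,*

$$w(r,z)\lesssim\frac{1+z^++\log(1+r)}{(1+r)^{3/2}}\qquad\text{and}\qquad w(r,z)\lesssim\frac1{1+z^2}.\tag{2.5}$$

*(ii) If $r\to\infty$ and $z/\sqrt r\to a>0$, then $r\,w(r,z)\to\gamma h(a)$.*

*(iii) If $r\to\infty$ and $x-m_r\to y\in\mathbb R$, then $1-U(r,x)\to\mathsf E[\exp(-\gamma e^{-\sqrt2y}\mathsf Z_\infty)]$.*

*Proof.* (i) The first bound follows from (F1). It shows that $V(r,z)=U(r,\sqrt2r+z)=e^{-\sqrt2z}w(r,z)$ satisfies

$$\varepsilon_L:=\int_L^\infty\sup_{z\ge0}V(r,z)\,dr<\infty\qquad(L\ge0).$$

The function $w$ is bounded and solves $\partial_rw=\frac12\partial_z^2w-Vw$. Hence

$$w(r-s,B_s)\exp\Big(-\int_0^sV(r-s',B_{s'})\,ds'\Big),\qquad0\le s\le r,\tag{2.6}$$

is a bounded martingale under $\mathbf P_z$.

For $z\ge2A$, stop it when $B$ hits $A$, or at time $r$ if that comes first. Since $w(0,\cdot)=0$ on $[A,\infty)$, the bound on the hitting density gives

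$$w(r,z)\lesssim(z-A)^{-2}\int_0^\infty w(s,A)\,ds\lesssim z^{-2}.$$

For $z<2A$, use $w(r,z)\le e^{\sqrt2z}$.

(ii) and (iii). Suppose first that $\varphi$ has compact support. Then (iii) follows from (1.1), because translation of point measures is jointly continuous in the vague topology.

For (ii), fix $L$ and stop (2.6) at $\tau\wedge(r-L)$. Up to that time the exponential factor lies in $[e^{-\varepsilon_L},1]$. The event $\{\tau\le r-L\}$ contributes $\lesssim z^{-2}\int_L^\infty w(s,0)ds\le z^{-2}\varepsilon_L$. So for an absolute constant $K$,

$$e^{-\varepsilon_L}Q\le w(r,z)\le Q+Kz^{-2}\varepsilon_L,\qquad Q=\int_0^\infty q_{r-L}(z,x)\,w(L,x)\,dx.$$

By (2.2), $rQ\to\gamma_Lh(a)$, with domination provided by the first bound in (2.1) and by (2.4). Let $r\to\infty$ and then $L\to\infty$. Since $\varepsilon_L\to0$, (F2) gives (ii).

For general $\varphi$, put $\varphi_n(x)=\varphi(x)\big(1\wedge(n+1-x)^+\big)$. Replacing $\varphi$ by $\varphi_n$ changes $U(r,x)$ by at most $\mathsf P(\mathsf M_r\ge x+n)$. By (F1), the resulting errors have limit superior $\lesssim ae^{-\sqrt2n}$ in (ii) and $\lesssim_yne^{-\sqrt2n}$ in (iii). The constant $\gamma$ for $\varphi_n$ increases to that for $\varphi$, so we may let $n\to\infty$. ∎

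### 2.3. Many-to-one formula and the Laplace exponent

For $\lambda\in\mathbb R$ and a path functional $F\ge0$, the many-to-one formula and Girsanov's theorem give

$$\mathbb E\sum_{u\in N_s^1}e^{\lambda X_u(s)-(\beta+\lambda^2\sigma^2/2)s}F(X_u(r),r\le s)=\mathbf E\,F(\sigma B_r+\lambda\sigma^2r,\ r\le s).\tag{2.7}$$

For $\lambda=\theta$ this reads

$$\mathbb E\sum_{u\in N_s^1}e^{-\theta Y_u(s)}F(Y_u(r),r\le s)=\mathbf E\,F(S_r,\ r\le s).\tag{2.8}$$

Let $m(t)$ be the centring in the theorem under consideration, and set

$$I_t[L,L']=\alpha\int_L^{L'}\sum_{u\in N_s^1}U\big(t-s,\,m(t)-X_u(s)\big)\,ds,\qquad I_t=I_t[0,t].$$

Given the type 1 particles, the emissions form a Poisson process of rate $\alpha$ on their tree. Therefore, for $0\le L<L'\le t$,

$$\mathbb E\prod_{u\in\mathcal B,\ L<T_u\le L'}\Big(1-U\big(t-T_u,\,m(t)-X_u(T_u)\big)\Big)=\mathbb E\big[e^{-I_t[L,L']}\big].\tag{2.9}$$

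By the branching property, $\mathbb E[e^{-I_t}]$ is thus the Laplace functional of $\sum_{u\in N_t^2}\delta_{X_u(t)-m(t)}$ at $\varphi$. Convergence of these functionals for all our test functions $\varphi$ implies convergence in the sense of $\Rightarrow$ [5, Lemma 4.4].

The type 1 particles do not affect the limit. By (F1) and scaling, their maximum is at most $vt-\frac3{2\theta}\log t+O_{\mathbb P}(1)$. This bound minus $m(t)$ tends to $-\infty$ in all three cases: it is clear on $\mathscr B_{I,III}$, while $v<\sqrt2$ on $\mathscr B_{II,III}$ and $\theta<v=\sqrt2$ on $\mathscr B_{I,II}$.

It remains to find the limit of $\mathbb E[e^{-I_t}]$ on each curve.

## 3. Boundary between $\mathscr C_{II}$ and $\mathscr C_{III}$

Here $\beta+\sigma^2=2$ and $\sigma^2<1$. Put $w=w_{\sqrt2}$, $c=\sqrt2(1-\sigma^2)$ and $\ell_t=\frac1{2\sqrt2}\log t$. We set $w(r,\cdot)=0$ for $r<0$, and write $s=\lambda\sqrt t$ throughout this section.

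**Lemma 3.1.** *Let $\xi_t(\lambda)=t\,w(t-s,\ cs-\sigma B_s-\ell_t)$. Then*

$$\lim_{t\to\infty}\int_0^\infty\mathbf E\,\big|\xi_t(\lambda)-\gamma h(c\lambda)\big|\,d\lambda=0.$$

We first deduce the theorem.

*Proof of Theorem 1.1.* By the definition of $w$ and the substitution $s=\lambda\sqrt t$,

$$I_t=\alpha\int_0^\infty\sum_{u\in N_s^1}e^{\sqrt2X_u(s)-2s}\;t\,w\big(t-s,\ \sqrt2s-X_u(s)-\ell_t\big)\,d\lambda.$$

Since $\beta+\sigma^2=2$, the weights $e^{\sqrt2X_u(s)-2s}$ add up to $W_s^{(1)}(\sqrt2)$. The triangle inequality, (2.7) with parameter $\sqrt2$, and Lemma 3.1 give

$$\mathbb E\,\Big|I_t-\alpha\gamma\int_0^\infty h(c\lambda)\,W^{(1)}_{\lambda\sqrt t}(\sqrt2)\,d\lambda\Big|\le\alpha\int_0^\infty\mathbf E\,|\xi_t(\lambda)-\gamma h(c\lambda)|\,d\lambda\longrightarrow0.$$

Almost surely the path of the martingale is bounded and convergent. Hence, in probability,

$$I_t\longrightarrow\frac{\alpha\gamma}cW_\infty^{(1)}(\sqrt2)=\sqrt2C_{2,3}W_\infty^{(1)}(\sqrt2)\,\psi_{\sqrt2}.$$

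So $\mathbb E[e^{-I_t}]$ converges to the required Laplace functional. ∎

*Proof of Lemma 3.1.* Fix $\lambda>0$. Almost surely $(cs-\sigma B_s-\ell_t)/\sqrt{t-s}\to c\lambda$, so $\xi_t(\lambda)\to\gamma h(c\lambda)$ by Lemma 2.2(ii). When $t\ge1$ and $s\le t/2$, the first bound in (2.5) gives

$$\xi_t(\lambda)\lesssim1+\lambda+|B_s|/\sqrt t.$$

Thus $\xi_t(\lambda)$ is bounded in $L^2$ as $t\to\infty$, and the convergence holds in $L^1$.

It remains to dominate the integrand. Take $t\ge4$ so large that $\ell_t\le c\sqrt t/4$. For $\lambda\le1$, the last display gives $\mathbf E\,\xi_t(\lambda)\lesssim1$. For $\lambda>1$ we have $\ell_t\le cs/4$. The second bound in (2.5) and $\mathbf E B_s^4=3s^2$ then give

$$\mathbf E\,\xi_t(\lambda)\lesssim t\,\big(s^{-2}+\mathbf P(\sigma|B_s|>cs/4)\big)\lesssim t\,s^{-2}=\lambda^{-2}.$$

Dominated convergence completes the proof. ∎

## 4. Boundary between $\mathscr C_I$ and $\mathscr C_{III}$

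Here $\sigma^2<1$ and $\theta>\sqrt2$. Put

$$w=w_\theta,\qquad c=\theta-v=\theta(1-\sigma^2),\qquad\ell_t=\frac{\log t}{2\theta},\qquad\kappa=\sqrt{\frac2\pi}\,\frac{\alpha C(\theta)\psi_\theta}{c\sigma}.$$

The relation $\beta^{-1}+\sigma^{-2}=2$ is equivalent to $\theta c=\theta^2/2-1$. Also, with $r=t-s$, we have $m_t^{1,3}-X_u(s)=\theta r+(Y_u(s)-cr-\ell_t)$. Together these give the exact formula

$$I_t=\int_0^t\sum_{u\in N_s^1}f_t(s,Y_u(s))\,ds,\qquad f_t(s,y)=\alpha\sqrt t\,e^{-\theta y}\,w\big(t-s,\ y-c(t-s)-\ell_t\big).\tag{4.1}$$

Under $\mathbb P_{s,y}$, start the type 1 process at time $s$ from one particle with $Y=y>0$, and kill particles when their $Y$-coordinate reaches $0$. Let $N_{s'}^+$ be the set of survivors at time $s'$, and define

$$J_t=\int_s^t\sum_{u\in N_{s'}^+}f_t(s',Y_u(s'))\,ds',\qquad g_t(s,y)=\mathbb E_{s,y}[J_t].$$

**Lemma 4.1.** *For fixed $L\ge0$ and $y>0$,*

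$$\lim_{t\to\infty}\mathbb E_{L,y}[J_t]=\kappa\,ye^{-\theta y},\qquad\limsup_{t\to\infty}\mathbb E_{L,y}[J_t^2]\lesssim e^{-\theta y}.$$

*The implicit constant depends on neither $L$ nor $y$.*

The theorem follows because the factor $y$ is absent from the second moment.

*Proof of Theorem 1.2.* Fix $L$, and let $\mathcal F_L$ be generated by the type 1 process up to time $L$. Let $J_t^L$ be the part of $I_t[L,t]$ coming from particles whose ancestral line has kept $Y>0$ from time $L$ onward. Put $Z_L^+=\sum_{u\in N_L^1}Y_u(L)^+e^{-\theta Y_u(L)}$.

Given $\mathcal F_L$, the variable $J_t^L$ is a finite sum of independent terms, one for each $u\in N_L^1$ with $Y_u(L)>0$. The term of $u$ is distributed as $J_t$ under $\mathbb P_{L,Y_u(L)}$. By Lemma 4.1 the conditional mean of $J_t^L$ tends to $\kappa Z_L^+$. Adding the variances, we get

$$\limsup_{t\to\infty}\mathbb E\big[(J_t^L-\kappa Z_L^+)^2\mid\mathcal F_L\big]\lesssim W_L^{(1)}(\theta)\quad\text{a.s.}$$

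The reverse Fatou lemma and (1.2) now give

$$\limsup_{t\to\infty}\mathbb E\big[1\wedge(J_t^L-\kappa Z_L^+)^2\big]\lesssim\mathbb E\big[1\wedge W_L^{(1)}(\theta)\big]\xrightarrow[L\to\infty]{}0.\tag{4.2}$$

Let $G_L$ be the event that $Y_u(s)>0$ for all $s\ge L$ and $u\in N_s^1$. By (1.2), $\mathbb P(G_L)\to1$. On $G_L$,

$$I_t-\kappa Z_\infty^{(1)}=I_t[0,L]+(J_t^L-\kappa Z_L^+)+\kappa\,(Z_L^{(1)}-Z_\infty^{(1)}).$$

By (2.4), $f_t\to0$ uniformly on bounded sets, so $I_t[0,L]\to0$ almost surely. Letting $t\to\infty$ and then $L\to\infty$, and using (4.2), we obtain

$$I_t\longrightarrow\kappa Z_\infty^{(1)}\quad\text{in probability.}\tag{4.3}$$

Finally $\theta c\sigma=2\beta(1-\sigma^2)/\sigma$, so $\kappa=\theta C_{1,3}\psi_\theta$. Hence $\mathbb E[e^{-I_t}]$ converges to the required Laplace functional. ∎

*Proof of Lemma 4.1.* Let $t\ge1$, $0\le s\le t$ and $T=t-s$. By (2.8) and (4.1),

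$$g_t(s,y)=\alpha\sqrt t\,e^{-\theta y}\int_0^Tk(r)\,dr,$$

where, for $0\le r<T$,

$$k(r)=\mathbf E_y\big[w(r,S_{T-r}-cr-\ell_t);\,\tau>T-r\big]=\int_{\mathbb R}w(r,z)\,q_{\sigma^2(T-r)}(y,\ cr+\ell_t+z)\,dz.$$

**Step 1: a uniform bound.** Put $\epsilon=1/(4\sqrt{1+T})\le1/4$. We claim that

$$k(r)\lesssim\frac{e^{y/2}}{1+T}\,e^{-\epsilon cr/2}.\tag{4.4}$$

For $T\le1$ this holds because $w$ is bounded. Let $T>1$. By (2.4), for $r\le T$,

$$\int w(r,z)e^{-\epsilon z}dz\lesssim1\qquad\text{and}\qquad w(r,z)\lesssim e^{\epsilon z}.$$

Suppose $r\le T/2$. The second bound in (2.1) shows that the kernel in $k(r)$ is $\lesssim yT^{-1}e^{-\epsilon(cr+z-y)}$. Hence $k(r)\lesssim yT^{-1}e^{\epsilon y-\epsilon cr}$, which implies (4.4).

Suppose $r>T/2$. Dropping the killing gives

$$k(r)\lesssim\mathbf E_y\big[e^{\epsilon(S_{T-r}-cr)}\big]\lesssim e^{\epsilon y-\epsilon cr}.$$

This also implies (4.4), because $e^{-\epsilon cr/2}\le e^{-\epsilon cT/4}\lesssim(1+T)^{-1}$.

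Integrating (4.4), and applying (2.4) to $f_t$, we obtain

$$f_t(s,y)+g_t(s,y)\lesssim\sqrt{\frac t{1+t-s}}\;e^{y/2-\theta y}\qquad(0\le s\le t,\ y>0).\tag{4.5}$$

**Step 2: the first moment.** Fix $s=L$, $y>0$ and $\lambda>0$, and take $r=\lambda\sqrt t$. By (2.2), uniformly in $|z|\le t^{1/3}$,

$$t\,q_{\sigma^2(T-r)}(y,\ cr+\ell_t+z)\longrightarrow\sqrt{2/\pi}\;\sigma^{-2}\,y\,h(c\lambda/\sigma).$$

For large $t$, the left side is $\lesssim y$ for all $z$, by (2.1). By Lemma 2.1, the measure $w(r,z)dz$ has total mass tending to $C(\theta)\psi_\theta$. Its mass on $\{|z|>t^{1/3}\}$ is $\lesssim e^{-t^{1/3}/\sqrt{1+r}}\to0$. Therefore

$$t\,k(\lambda\sqrt t)\longrightarrow C(\theta)\psi_\theta\sqrt{2/\pi}\;\sigma^{-2}\,y\,h(c\lambda/\sigma).$$

For $t\ge1\vee2L$, (4.4) gives $t\,k(\lambda\sqrt t)\lesssim e^{y/2-c\lambda/16}$. By dominated convergence,

$$g_t(L,y)=\alpha e^{-\theta y}\int_0^{T/\sqrt t}t\,k(\lambda\sqrt t)\,d\lambda\longrightarrow\kappa\,ye^{-\theta y}.$$

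**Step 3: the second moment.** Write $J_t^2$ as an integral over ordered pairs of points of the killed tree. Either one point is an ancestor of the other, or their lineages separate at a branching event. Apply the branching property at the ancestor in the first case, and at the branching event in the second. Since branchings occur at rate $\beta$, this gives the usual many-to-two identity

$$\mathbb E_{L,y}[J_t^2]=\mathbb E_{L,y}\int_L^t\sum_{u\in N_s^+}\big(2f_tg_t+2\beta g_t^2\big)(s,Y_u(s))\,ds.$$

Let $t\ge1\vee2L$ and $T=t-L$. By (4.5) and (2.8),

$$\mathbb E_{L,y}[J_t^2]\lesssim e^{-\theta y}\int_0^T\frac t{1+T-s}\;\mathbf E_y\big[e^{-(\theta-1)S_s};\,\tau>s\big]\,ds.$$

On $[0,T/2]$ the fraction is at most $4$, so this part of the integral is $\lesssim1$ by the second bound in (2.3). By the first bound in (2.3), the part over $[T/2,T]$ is $\lesssim y\,t^{-1/2}\log(1+t)$, which tends to $0$. ∎

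## 5. Boundary between $\mathscr C_I$ and $\mathscr C_{II}$

Here $v=\sqrt2$ and $\theta=\sqrt2\beta<\sqrt2$, and the centring is $m_t$. One estimate gives both the convergence and the finiteness of $\bar Z_\infty$.

**Lemma 5.1.** *The quantity $\eta_L=\limsup_{t\to\infty}\mathbb E\big[1-e^{-I_t[L,t]}\big]$ tends to $0$ as $L\to\infty$.*

*Proof of Theorem 1.3.* Fix $0\le L<L'<\infty$. The product in (2.9) has almost surely finitely many factors, and $m_t-m_{t-s}\to\sqrt2s$ for each $s$. Lemma 2.2(iii), the conditional law of the $Z_\infty^{(u)}$ from Section 1.2, and bounded convergence give

$$\lim_{t\to\infty}\mathbb E\big[e^{-I_t[L,L']}\big]=\mathbb E\big[e^{-\gamma(\bar Z_{L'}-\bar Z_L)}\big].\tag{5.1}$$

We may assume $\varphi\ne0$, so that $\gamma>0$. Since $\bar Z_L<\infty$ and $I_t[L,L']\le I_t[L,t]$, (5.1) yields

$$\mathbb P(\bar Z_\infty=\infty)\le\lim_{L'\to\infty}\mathbb E\big[1-e^{-\gamma(\bar Z_{L'}-\bar Z_L)}\big]\le\eta_L.$$

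So $\bar Z_\infty$ is almost surely finite by Lemma 5.1. It is positive because it is a nonempty sum of positive terms.

Applying (5.1) to the interval $[0,L]$, we also get

$$\limsup_{t\to\infty}\Big|\mathbb E[e^{-I_t}]-\mathbb E[e^{-\gamma\bar Z_L}]\Big|\le\eta_L.$$

Letting $L\to\infty$ gives $\mathbb E[e^{-I_t}]\to\mathbb E[e^{-\gamma\bar Z_\infty}]$, which is the required Laplace functional. ∎

*Proof of Lemma 5.1.* For $1\le s\le t$, apply (F1) with $r=t-s$ and $x=Y_u(s)-A-\frac3{2\sqrt2}\log\frac t{1+r}\le Y_u(s)$. This gives

$$U\big(t-s,\,m_t-X_u(s)\big)\lesssim\Big(\frac t{1+t-s}\Big)^{3/2}\big(1+Y_u(s)^+\big)e^{-\sqrt2Y_u(s)}.$$

Write $\sqrt2=\theta+2a$ with $a>0$. For $1\le L\le t$ we then have $I_t[L,t]\lesssim\delta_L\Sigma_t$, where

$$\delta_L=\sup_{s\ge L}\max_{u\in N_s^1}\big(1+Y_u(s)^+\big)e^{-aY_u(s)},\qquad\Sigma_t=\int_1^t\Big(\frac t{1+t-s}\Big)^{3/2}\sum_{u\in N_s^1}e^{-(\theta+a)Y_u(s)}\,ds.$$

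By (1.2), $\delta_L\to0$ almost surely. It therefore suffices to show that $(\Sigma_t)_{t\ge1}$ is tight.

Let $H_K$ be the event that $Y_u(s)>-K$ for all $s\ge0$ and $u\in N_s^1$. By (1.2), $\mathbb P(H_K)\to1$ as $K\to\infty$. By (2.8) and (2.3),

$$\mathbb E[\Sigma_t;H_K]\le e^{aK}\int_1^t\Big(\frac t{1+t-s}\Big)^{3/2}\mathbf E_K[e^{-aS_s};\tau>s]\,ds\lesssim_K\int_1^t\Big(\frac1s+\frac1{1+t-s}\Big)^{3/2}ds.$$

The last integral is bounded uniformly in $t$, so Markov's inequality gives tightness. ∎
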